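\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pr}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ea}{e^{\alpha\cdot x}}

\title{Carleman estimates across junctions of interfaces and the growth of the Lipschitz constant in the inverse conductivity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conductivity which is constant on each of $N$ known cells depends in a Lipschitz way on its Dirichlet-to-Neumann map. For a cubic grid, the Lipschitz constant is known to grow at least exponentially in a power of $N$. We prove that it also grows at most exponentially in a power of $N$, in every dimension $n\ge2$. More precisely, it lies between $c\exp(cN^{1/n})$ and $\exp(C_\varepsilon N^{1+1/n+\varepsilon})$. The proof rests on a Carleman estimate with a subexponential loss which holds across the faces, edges and vertices of the grid.
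\end{abstract}

\section{Introduction}

In electrical impedance tomography the unknown conductivity $\gamma$ is often represented by its values on $N$ voxels. The stability of this finite dimensional problem decides how many voxels can be recovered at a given level of noise. For smooth conductivities, the dependence of $\gamma$ on the Dirichlet-to-Neumann map $\Lambda_\gamma$ is logarithmic and no better \cite{al88,ma}. Alessandrini and Vessella \cite{av} discovered that for piecewise constant conductivities on a known partition one has
\begin{equation}\label{lip}
\|\gamma_1-\gamma_2\|_{L^\infty}\le C_N\|\Lambda_{\gamma_1}-\Lambda_{\gamma_2}\|.
\end{equation}
The ill-posedness is then expressed by the growth of the best constant $C_N$; see the discussion in \cite{al07}. For a cube divided into $N$ equal cubes, Rondi \cite{ro} proved that $C_N\ge c\exp(cN^{1/(2n-1)})$.

To our knowledge, no upper bound of this type has been available for $n\ge3$. The argument of \cite{av} composes logarithmic moduli of continuity along a chain of cells, and so gives an iterated exponential whose height increases with $N$. The monotonicity argument of \cite{ha} uses compactness and gives no rate. Exponential upper bounds are known when the unknown is a zeroth order coefficient \cite{bhfs,as}, because complex geometrical optics solutions exist for bounded potentials. For discontinuous conductivities, stability estimates based on such solutions are known in the plane, through quasiconformal mappings \cite{cfr}. In this paper we show that, for the cubic grid in any dimension $n\ge2$ and for any contrast,
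\begin{equation}\label{main}
c\exp\big(cN^{1/n}\big)\le C_N\le\exp\big(C_\varepsilon N^{1+1/n+\varepsilon}\big)\quad\mbox{for all }\varepsilon>0.
\end{equation}
If the grid lies strictly inside the body, as in \cite{ro}, measurements on any open part of the boundary suffice. The precise statement is Theorem~\ref{stab}. Its main content is the upper bound. We do not determine the optimal power of $N$, and we do not treat general partitions.

Our starting point is the method of Francini, Lin, Vessella and Wang \cite{flvw}. They regard the transmission problem as a single equation and use a Carleman estimate to cross an interface without logarithmic loss. The resulting three-region inequality is then combined with the energy inequalities for the power gap. The Carleman estimate comes from \cite{dflvw}; see \cite{lrr,ll} for earlier estimates and \cite{cw,dfv} for later developments. There are two obstacles to using this method for \eqref{main}. First, the slope of the weight in \cite{flvw} is multiplied by a fixed factor at each interface, so the weight is doubly exponential after $N^{1/n}$ crossings. Second, the interfaces of a grid intersect.

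We overcome both obstacles by proving that a \emph{linear} weight of slope $\tau$ can be used at any junction of the grid, at the price of a factor $\exp(\tau^\theta)$ with $\theta<1$. The slope then needs to increase only by about $\tau^\theta$ from one cell to the next. The proof is an induction on the codimension of the junction. It uses an angular operator which commutes with the equation, and a spectral inequality for this operator which we derive from the three-region inequality.

The passage to the inverse problem adapts several known ideas. Special solutions are obtained from the Carleman estimate by duality, as in \cite{ksu}. Their exponential growth singles out one voxel, as in the enclosure method \cite{ik}. They are then inserted in the energy inequalities, like the localized potentials of \cite{ge,ha}.

\section{The Carleman estimate}

We fix $0<\lambda_0<1$ and consider scalar coefficients $a$ on $\R^k$ with $\lambda_0\le a\le\lambda_0^{-1}$. We call $a$ \emph{conical} if it is constant on each open orthant. For $z\in\mathbb C$ we write
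\[
P_zw=\dv(a\nabla w)+zaw,\qquad P=P_0,\qquad L=a^{-1}P.
\]
The operator $L$ is self-adjoint in $L^2(a\,dx)$, with domain $\mathcal D=\{w\in H^1:Pw\in L^2\}$. We denote the norm of $L^2(a\,dx)$ by $\|\cdot\|$, its restriction to a set $U$ by $\|\cdot\|_U$, and the norms of $H^{\pm1}(\R^k)$ by $\|\cdot\|_{\pm1}$. Balls are denoted by $B(x,r)$, and $B_r=B(0,r)$. The positive constants $C,c,\tau_0$ may depend on $\lambda_0$, on the dimension and on the exponents that have been fixed. They do not otherwise depend on $a$.

Multiplication by $\eta\in W^{1,\infty}$ has norm at most $C\|\eta\|_{W^{1,\infty}}$ on $H^{\pm1}$, and
\begin{equation}\label{comm}
P_z(\eta w)=\eta P_zw+a\nabla\eta\cdot\nabla w+\dv(aw\nabla\eta).
\end{equation}
If $a$ is conical and $\eta$ is smooth and radial, then $\nabla\eta$ is tangent to the interfaces. In this case the last two terms add up to the function $a(2\nabla\eta\cdot\nabla w+w\Delta\eta)$. For real locally Lipschitz $\chi$, with $\chi$ or $w$ compactly supported, we have Agmon's identity
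\begin{equation}\label{agmon}
\|\nabla(\chi w)\|^2=\|w\nabla\chi\|^2+\re z\,\|\chi w\|^2-\re\langle P_zw,\chi^2w\rangle ,
\end{equation}
which contains Caccioppoli's inequality. We also use the maximum principle, local boundedness and H\"older continuity for weak solutions \cite[Chapter 8]{gt}.

Let $\psi_\tau$ be the multiple of the characteristic function of $B_{1/\tau}$ for which $\int a\psi_\tau=1$.

\begin{theorem}\label{local}
Let $k\ge1$ and $1-1/k<\theta<1$. There is $\tau_0$ with the following property. If $a$ is conical, $\tau\ge\tau_0$, $\alpha\in\R^k$, $|\alpha|\le\tau$, $|z|\le\tau^2$, and $w\in H^1(\R^k)$ is supported in $\overline B_1$, then
\begin{equation}\label{c1}
\|\ea w\|_1\le e^{\tau^\theta}\|\ea P_zw\|_{-1}.
\end{equation}
If $k\ge2$, we also have, for every $\kappa\in\mathbb C$,
\begin{equation}\label{c2}
|\kappa|\le e^{\tau^\theta}\|\ea(Pw-\kappa a\psi_\tau)\|_{-1}.
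\end{equation}
\end{theorem}

The estimate \eqref{c2} will produce solutions with a prescribed value at a vertex. The estimate \eqref{c1} has the following consequence on the whole grid.

\begin{theorem}\label{global}
Let $1-1/n<\theta<1$, and let $a$ be constant on each open unit cube of the lattice $\mathbb Z^n$. There are $C_0,\tau_0$ with the following property. Suppose that $\tau\ge\tau_0$, $r\le\tau$, and that $\Phi\in C^2(\R^n)$ satisfies
\[
|\nabla\Phi|\le\tau,\qquad D^2\Phi\ge C_0\tau^\theta I\qquad\mbox{in }B_{r+2}.
\]
Then, for all $w\in H^1(\R^n)$ supported in $\overline B_r$,
\begin{equation}\label{c3}
\|e^\Phi w\|_1\le e^{2\tau^\theta}\|e^\Phi Pw\|_{-1}.
\end{equation}
\end{theorem}

Both theorems are proved in Section 4.

\section{Propagation of smallness at junctions}

In this section $k\ge2$ and $a$ is conical. Let $\Sp$ be the unit sphere, and let $\mathcal A$ be the self-adjoint operator in $L^2(\Sp,a\,d\omega)$ defined by the form $\int_\Sp a|\nabla_\Sp b|^2$. It has a real orthonormal basis of eigenfunctions $\Theta_j$, with $\Theta_0$ constant. We write its eigenvalues as $\nu_j(\nu_j+k-2)$, where $0=\nu_0<\nu_1\le\cdots$. Let $\Pi_M$ be the projection on the span of the $\Theta_j$ with $\nu_j\le M$.

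For $w(r\omega)=\sum w_j(r)\Theta_j(\omega)$ in $L^2$ we have
\begin{equation}\label{polar}
\|\nabla w\|^2=\sum_j\int_0^\infty\Big(|w_j'|^2+\frac{\nu_j(\nu_j+k-2)}{r^2}|w_j|^2\Big)r^{k-1}dr.
\end{equation}
Since a point is removable for $H^1$, the function $w$ is in $H^1(\R^k)$ exactly when this sum is finite. Hence bounded functions of $\mathcal A$, acting on each sphere $|x|=r$, preserve $\mathcal D$ and commute with $L$. It also follows that a solution $U\in H^1(B_\rho)$ of $PU=0$ has an orthogonal expansion
\begin{equation}\label{exp}
U(r\omega)=\sum_jc_jr^{\nu_j}\Theta_j(\omega).
\end{equation}
In particular, its mean with weight $a$ over any smaller concentric ball equals $U(0)$.

We first carry the three-region inequality from the faces to the junctions. Let $Z=\{1/4<|x|<4\}$.

\begin{lemma}\label{prop}
Let $B\subset Z$ be a ball, $K\subset Z$ a compact set, and $0<\beta<1$. Suppose that $U$ is real, $PU=0$ and $|U|\le1$ in $Z$, and $|U|\le e^{-T}$ in $B$, where $T\ge0$. Then
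\[
|U|\le C\exp(-T^\beta)\quad\mbox{on }K,
\]
where $C$ depends also on $B$ and $K$.
\end{lemma}

\begin{proof}
Let $Z_j$ be the open set of points of $Z$ at which at most $j$ coordinates vanish. We prove the assertion for compact subsets of $Z_j$ and all $\beta<1$, by induction on $j$. Note that $Z_{k-1}=Z$.

The set $Z_1$ is connected and contains only flat interfaces. A chain of three-sphere inequalities, with the three-region inequality \cite[Theorem 3.1]{flvw} at each crossing, gives $|U|\le Ce^{-cT}$ on its compact subsets. In our situation the crossing can also be checked directly. Let $a=a_\pm$ for $\pm x_1>0$ in a ball centered on $\{x_1=0\}$, and let $x^*$ be the reflection of $x$. Then $U|_{x_1>0}$ extends harmonically to $x_1<0$ by
\[
\frac{2a_-U(x)+(a_+-a_-)U(x^*)}{a_++a_-}.
\]
The three-sphere inequality applies to this extension, and the extension controls $U$ on both sides.

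Now let $2\le j\le k-1$, and take a point at which exactly $j$ coordinates vanish. Call these coordinates $x'$ and the others $y$. After a translation in $y$ and a dilation, the point is the origin, $U$ is a solution in $B_7$, and $a=a(x')$ there. We may also assume that $\overline B_6\cap\{|x'|\ge1/8\}$ corresponds to a subset of $Z_{j-1}$. By the induction hypothesis it is enough to prove the following statement for large $T$: if $|U|\le e^{-T}$ on this set, then $|U|\le Ce^{-cT/\log T}$ in a fixed neighborhood of the origin.

Fix $p=(0,y_0)$ with $|y_0|\le2$, and put $Y=\{1/2<|x'|<2,\ |y|<1\}$. The coefficient is conical about $p$ in $B(p,4)$. By \eqref{exp}, the map $\zeta\mapsto U(p+e^{-\zeta}\,\cdot\,)$ extends from $\zeta>0$ to a bounded holomorphic map of $\{\re\zeta>0\}$ into $L^2(B_4)$. Its norm in $L^2(Y)$ is at most $Ce^{-T}$ for $\zeta\in[1/2,1]$. The harmonic measure of this segment in the half-plane, seen from $\zeta\ge2$, is at least $c/\zeta$. The two-constants theorem gives
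\[
\|U(p+e^{-\zeta}\,\cdot\,)\|_{L^2(Y)}\le Ce^{-cT/\zeta},\qquad\zeta\ge2.
\]
By local boundedness,
\begin{equation}\label{tube}
|U(x',y)|\le Ce^{-cT/\log T}\quad\mbox{for }1/T\le|x'|\le1/8,\ |y|\le2.
\end{equation}

In the remaining tube $\{|x'|<1/T,\ |y|<2\}$ we use the barrier
\[
h=2e^{-2T/\sqrt k}\,(2-T^2|x'|^2)\sum_i\cosh(Ty_i).
\]
Its gradient is tangent to the interfaces, so $Ph=a\Delta h\le0$. Moreover $h>0$, and $h\ge1$ on $|y|=2$. The maximum principle and \eqref{tube} yield $|U|\le Ce^{-cT/\log T}+h$ in the tube. Since $h\le Ce^{-T/\sqrt k}$ for $|y|\le1/\sqrt k$, the proof is complete.
\end{proof}

We need the interior stability estimate for the Cauchy problem \cite[Theorem 1.7]{arrv}, in the following form. Let $O$ be a bounded Lipschitz domain, $\Gamma\subset\partial O$ a nonempty relatively open set, and $K\subset O$ a compact set. There are $C>0$ and $\vartheta\in(0,1)$ such that every harmonic $v\in H^1(O)$ vanishing on $\Gamma$ satisfies
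\begin{equation}\label{cauchy}
\sup_K(|v|+|\nabla v|)\le C\|\partial_\nu v\|_{H^{-1/2}(\Gamma)}^{\vartheta}\|v\|_{H^1(O)}^{1-\vartheta}.
\end{equation}
The extension argument of Jerison and Lebeau \cite{jl} now gives a spectral inequality.

\begin{pr}\label{spec}
Let $\varepsilon>0$. For every unit vector $e$, every $M\ge1$ and every $b=\Pi_Mb$,
\[
\|b\|_{L^2(\Sp)}\le\exp(CM^{1+\varepsilon})\,\|b\|_{L^2(\{\omega\in\Sp:\ \omega\cdot e>1/2\})}.
\]
\end{pr}

\begin{proof}
By compactness there is a finite family of open caps, each with closure inside an open orthant, such that every cap $\{\omega\cdot e>1/2\}$ contains one of them. It suffices to treat one cap $\Gamma$ of this family. We may assume that $b=\sum b_j\Theta_j$ is real and has norm one. Write $\|b\|_{L^2(\Gamma)}=e^{-T}$.

Let $h_j$ solve $(r^{k-1}h_j')'=\nu_j(\nu_j+k-2)r^{k-3}h_j$ with $h_j(1)=0$ and $h_j'(1)=1$. Then $|h_j|\le e^{CM}$ on $[1/8,8]$ if $\nu_j\le M$, and $h_j'\ge r^{1-k}$ for $r\ge1$. The function $U=\sum b_jh_j\Theta_j$ solves $PU=0$ away from the origin. By orthogonality and local boundedness,
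\[
c\le\sup_{1\le|x|\le2}|U|\le\sup_Z|U|\le e^{CM}.
\]
On $\Gamma$ we have $U=0$ and $\partial_rU=b$. We apply \eqref{cauchy} in $O=\{r\omega:1<r<2,\ \omega\in\Gamma\}$ and get $|U|\le e^{CM-\vartheta T}$ on a fixed ball. Lemma~\ref{prop} then gives $c\le\exp(CM-(\vartheta T)^\beta)$. Thus $T\le CM^{1/\beta}$, and we choose $\beta=1/(1+\varepsilon)$.
\end{proof}

\section{Proof of the Carleman estimate}

We start with a lemma which passes from linear weights to convex ones. Let $\tau\ge2$, and let $w\in H^1(\R^k)$ be supported in $\overline B_r$ with $r\le\tau$. Let $\Phi\in C^1(B_{r+2})$ be convex with $|\nabla\Phi|\le\tau$. Covering $\overline B_r$ by balls of radius $1/\tau$, we find $x_0\in\overline B_r$ such that
\begin{equation}\label{x0}
\|e^\Phi w\|_1\le\tau^C\|e^\Phi w\|_{H^1(B(x_0,1/\tau))}.
\end{equation}
Let $\Phi_0$ be the affine function tangent to $\Phi$ at $x_0$.

\begin{lemma}\label{patch}
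There is a constant $C_1$ for which the following holds. Suppose that $2/\tau\le\rho\le1$, $E\ge0$, and
\begin{itemize}
\item[(a)] $\|e^{\Phi_0}v\|_1\le e^E\|e^{\Phi_0}P_zv\|_{-1}$ for all $v\in H^1$ supported in $B(x_0,\rho)$;
\item[(b)] $\Phi-\Phi_0\ge E+C_1\log\tau$ for $\rho/2\le|x-x_0|\le\rho$.
\end{itemize}
Then $\|e^\Phi w\|_1\le\tau^Ce^E\|e^\Phi P_zw\|_{-1}$.
\end{lemma}

\begin{proof}
Take a cutoff $\eta$ supported in $B(x_0,\rho)$, equal to one on $B(x_0,\rho/2)$, with $|\nabla\eta|\le C\tau$. We have $\Phi_0\le\Phi$, and $\Phi\le\Phi_0+2$ on $B(x_0,1/\tau)$. By \eqref{x0}, (a), \eqref{comm} and (b),
\[
\|e^\Phi w\|_1\le\tau^C\|e^{\Phi_0}\eta w\|_1\le\tau^Ce^E\|e^\Phi P_zw\|_{-1}+\tau^{C-C_1}\|e^\Phi w\|_1,
\]
with $C$ independent of $C_1$. The last term is absorbed if $C_1\ge C+1$.
\end{proof}

The next lemma is an unweighted estimate which is uniform in $z$. It follows from Rellich's identity, which we prove without using second derivatives.

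\begin{lemma}\label{virial}
Let $a$ be conical and $\tau\ge2$. Suppose that $w\in\mathcal D$ is supported in $\overline B_2$ and
\begin{equation}\label{eq}
(L+z)w=f+\kappa\psi_\tau,\qquad\kappa z=0.
\end{equation}
Then $|\kappa|+\|w\|\le\tau^C\|f\|$.
\end{lemma}

\begin{proof}
If $\kappa\ne0$, then $z=0$, and integration of \eqref{eq} against $a$ gives $|\kappa|\le C\|f\|$. It remains to show that $\|w\|\le C\|(L+z)w\|$.

Put $w_t(x)=e^{kt/2}w(e^tx)$ and $\dot w=x\cdot\nabla w+kw/2$. Since $a$ is invariant under dilations, $\|w_t\|=\|w\|$. Hence $\re(w,\dot w)=0$, the scalar product being that of $L^2(a\,dx)$. Also
\[
0\le\|\nabla(w_t-w)\|^2=(e^{2t}-1)\|\nabla w\|^2+2\re(Lw,w_t-w).
\]
The right side is differentiable at $t=0$ and vanishes there, so its derivative is zero. Therefore
\[
\|\nabla w\|^2=-\re((L+\re z)w,\dot w).
\]
By self-adjointness $\|(L+\re z)w\|\le\|(L+z)w\|$. By Poincar\'e's inequality $\|w\|+\|\dot w\|\le C\|\nabla w\|$. The assertion follows.
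\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Throughout, $\tau$ is large. Since $\theta$ ranges over an open interval, factors $\tau^C$ and constants in front of $\tau^\theta$ are harmless.

\smallskip
\emph{Step 1: reduction to sources in $L^2$.} We treat \eqref{c1} and \eqref{c2} together, with $\kappa=0$ in the first case and $z=0$ in the second. It is enough to prove that
\begin{equation}\label{goal}
|\kappa|+\|\ea w\|\le e^{\tau^\theta}F,\qquad F=\|\ea f\|,
\end{equation}
whenever $w\in\mathcal D$ is supported in $\overline B_2$ and satisfies \eqref{eq}.

Indeed, let $w$ be as in the theorem and put $g=P_zw-\kappa a\psi_\tau$. Let $w_1\in H^1_0(B_3)$ solve $P_{-2\tau^2}w_1=g$. Identity \eqref{agmon} with $\chi=\ea$ gives $\|\ea w_1\|_1\le C\|\ea g\|_{-1}$. Take a radial $\eta\in C_0^\infty(B_2)$ equal to one near $\overline B_1$. Then $w-\eta w_1$ satisfies \eqref{eq} with
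\[
f=-(z+2\tau^2)\eta w_1-2\nabla\eta\cdot\nabla w_1-w_1\Delta\eta,
\]
so that $F\le C\tau^2\|\ea g\|_{-1}$. Now \eqref{goal} bounds $|\kappa|$ and $\|\ea w\|$, and \eqref{agmon} bounds the gradient.

\smallskip
\emph{Step 2: the case $k=1$.} Here $\kappa=0$. By reflection we may assume $\alpha\ge0$. Write $z=-\sigma^2$ with $\re\sigma\ge0$. If $\re\sigma\le\alpha+1$, we solve the Cauchy problem from the right. At the origin $w$ is continuous and $w'$ is multiplied by a bounded factor. Hence
\[
|w(x)|\le C\int_x^2e^{(y-x)\re\sigma}|f(y)|\,dy,\qquad|x|\le2.
\]
If $\re\sigma>\alpha+1$, we use the kernel of $(L-\sigma^2)^{-1}$. It has the form
\[
-\frac1{2\sigma}\big(e^{-\sigma|x-y|}+q(y)e^{-\sigma(|x|+|y|)}\big),\qquad q(y)=\frac{a(y)-a(-y)}{a(y)+a(-y)},
\]
and is bounded by $e^{-\alpha|x-y|}$. In both cases $\|e^{\alpha x}w\|\le CF$.

From now on $k\ge2$, and the theorem is assumed in dimension $k-1$. We fix exponents $1-1/k<\mu_0<\mu_1<\mu_2<\mu_3<\theta$ and set
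\[
T_i=\tau^{\mu_i}\quad(i=0,1,2),\qquad m=\lceil\tau^{\mu_3}\rceil,\qquad\ell=T_0/\tau.
\]
Since $\mu_0k/(k-1)>1$, we can also fix $\theta'\in(1-\frac1{k-1},1)$ and $\varepsilon\in(0,1)$ such that
\begin{equation}\label{expo}
\mu_0+(\mu_0-1)(1+\varepsilon)>\mu_0\theta'.
\end{equation}

\emph{Step 3: coefficients independent of $x_k$.} We claim that for such coefficients \eqref{c1} holds with the constant $\exp(C\tau^{\theta'})$. Put $W=\ea w$, and write $\ea P_zw=g_0+\sum_i\partial_ig_i$ with $\sum_{i\ge0}\|g_i\|\le C\|\ea P_zw\|_{-1}$. We take the Fourier transform in $x_k$, with dual variable $\xi$. Primes denote the other variables. Then
\[
e^{\alpha'\cdot x'}P'_{z(\xi)}\big(e^{-\alpha'\cdot x'}\widehat W\big)=\hat g_0+i\xi\hat g_k+\sum_{i=1}^{k-1}\partial_i\hat g_i,\qquad z(\xi)=z+(i\xi-\alpha_k)^2.
\]
If $|\xi|\le2\tau$, then $|z(\xi)|\le9\tau^2$, and we use the induction hypothesis with $3\tau$ in place of $\tau$. If $|\xi|>2\tau$, then $\re z(\xi)+|\alpha'|^2\le-\xi^2/2$, and \eqref{agmon} gives
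\[
\|\nabla'\widehat W\|+|\xi|\|\widehat W\|\le C\sum_{i\ge0}\|\hat g_i\|.
\]
Plancherel's theorem proves the claim.

\smallskip
\emph{Step 4: an estimate up to a small ball.} We show that every $v\in\mathcal D$ supported in $\overline B_2$ satisfies
\begin{equation}\label{shell}
\|\ea v\|\le e^{CT_0}\big(\|\ea(L+z)v\|+\|v\|_{B_\ell}\big).
\end{equation}
Let $\Phi=\alpha\cdot x+T_0|x|^{1+\varepsilon}$. Choose $x_0$ as in \eqref{x0} for the function $v$, with $2\tau$ in place of $\tau$, and put $r=|x_0|$. If $r<\ell/4$, then \eqref{shell} follows from \eqref{x0} and Caccioppoli's inequality in $B_\ell$, because $|\Phi|\le CT_0$ there.

If $r\ge\ell/4$, let $\rho=r/(4\sqrt k)$. Let $\hat x$ be obtained from $x_0$ by replacing by zero the coordinates of modulus at most $\rho$. At least one coordinate is not replaced. Hence on $B(x_0,\rho)\subset B(\hat x,r)$ the coefficient agrees with one which is conical about $\hat x$ and independent of one variable. We rescale $B(\hat x,r)$ to the unit ball and apply Step 3 with the parameter $2\tau r\ge T_0/2$. This gives condition (a) of Lemma~\ref{patch} with $E=C(\tau r)^{\theta'}$. The powers of $\tau$ caused by the rescaling are absorbed, since $(\tau r)^{\theta'}\gg\log\tau$.

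On $B(x_0,\rho)$ we have $D^2\Phi\ge cT_0r^{\varepsilon-1}I$. Thus $\Phi-\Phi_0\ge cT_0r^{1+\varepsilon}$ on the annulus in (b). The ratio $T_0r^{1+\varepsilon}/(\tau r)^{\theta'}$ increases with $r$, and at $r=\ell/4$ it tends to infinity with $\tau$ by \eqref{expo}. So (b) holds, and $E\le CT_0$. Lemma~\ref{patch} gives \eqref{shell}.

\smallskip
We now prove \eqref{goal}. If $|\alpha|\le T_2$, it follows at once from Lemma~\ref{virial}. We therefore assume $|\alpha|>T_2$ and put
\[
r_1=T_2/|\alpha|\in[\ell,1],\qquad X=|\kappa|+\|w\|_{B_\ell}.
\]
By \eqref{shell},
\begin{equation}\label{wX}
\|\ea w\|\le e^{CT_0}(F+X).
\end{equation}
We have to bound $X$ in terms of $F$.

\smallskip
\emph{Step 5: the high angular modes are small.} Consider the operator
\[
G=\mathcal A(\mathcal A+8\tau^2)^{-1}=I-8\tau^2(\mathcal A+8\tau^2)^{-1}.
\]
For $r\le2$, the function $\chi(\omega)=e^{r\alpha\cdot\omega}$ satisfies $|\nabla_\Sp\chi|\le2\tau\chi$. Agmon's identity on $\Sp$ gives $4\tau^2\|\chi(\mathcal A+8\tau^2)^{-1}b\|\le\|\chi b\|$. Hence
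\begin{equation}\label{Gm}
\|\ea G^mf\|\le3^mF.
\end{equation}
We have $G\Theta_j=g(\nu_j)\Theta_j$, where
\[
g(\nu)=\frac{\nu(\nu+k-2)}{\nu(\nu+k-2)+8\tau^2}.
\]
This function is increasing, and since $1\ll T_1\ll\tau$,
\begin{equation}\label{g}
g(2T_1)\ge3g(T_1),\qquad g(2T_1)\ge\tau^{-2}.
\end{equation}
Put $v=G^mw$ and $Y=\|\ea v\|$. As $G$ commutes with $L$ and annihilates radial functions, $(L+z)v=G^mf$.

We estimate $v$ on $B_\ell$. For the low modes, $\|\Pi_{T_1}v\|_{B_\ell}\le g(T_1)^mX$. To $\tilde v=(I-\Pi_{T_1})v$ we apply \eqref{agmon} with
\[
\chi=\big(e^{-T_1|x|/(8\ell)}-e^{-T_1/2}\big)_+.
\]
This function is supported in $\overline B_{4\ell}$. By a direct computation and by \eqref{polar},
\[
|\nabla\chi|^2\le\frac{T_1^2}{32\ell^2}(\chi^2+e^{-T_1}),\qquad\|\nabla(\chi\tilde v)\|^2\ge\frac{T_1^2}{16\ell^2}\|\chi\tilde v\|^2.
\]
Also $|z|\le T_0^2/\ell^2\le T_1^2/(64\ell^2)$. It follows that
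\[
\|\chi\tilde v\|\le C\big(e^{-T_1/2}\|v\|_{B_{4\ell}}+\|f\|_{B_{4\ell}}\big).
\]
We have $\chi\ge\frac12e^{-T_1/8}$ on $B_\ell$ and $|\alpha\cdot x|\le4T_0$ on $B_{4\ell}$. Consequently
\[
\|v\|_{B_\ell}\le g(T_1)^mX+Ce^{4T_0}\big(e^{-3T_1/8}Y+e^{T_1/8}F\big).
\]
We insert this bound and \eqref{Gm} in \eqref{shell}. Since $T_0\ll T_1\ll m$, the term containing $Y$ is absorbed, and
\[
Y\le e^{CT_0}g(T_1)^mX+4^mF.
\]
Let $\tilde w=(I-\Pi_{2T_1})w$. Using \eqref{g} and $T_2\ll m$, we conclude that
\begin{equation}\label{high}
\|\tilde w\|_{B_{2r_1}}\le\frac{\|v\|_{B_{2r_1}}}{g(2T_1)^m}\le\frac{e^{2T_2}Y}{g(2T_1)^m}\le2^{-m}X+\tau^{3m}F.
\end{equation}

\emph{Step 6: conclusion.} Let
\[
U=\{r_1<|x|<2r_1\},\qquad U_+=\{x\in U:\alpha\cdot x>|\alpha||x|/2\}.
\]
On $U_+$ the weight is at least $e^{T_2/2}$. So \eqref{wX} gives
\[
\|w\|_{U_+}\le e^{CT_0-T_2/2}(F+X).
\]
We apply Proposition~\ref{spec} to $\Pi_{2T_1}w=w-\tilde w$ on each sphere. Since $\mu_1<\mu_2$, its constant can be taken smaller than $e^{T_2/8}$. Together with \eqref{high} this yields
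\begin{equation}\label{ann}
\|w\|_U\le e^{T_2/8}\big(\|w\|_{U_+}+\|\tilde w\|_U\big)+\|\tilde w\|_U\le e^{-T_2/4}X+\tau^{4m}F.
\end{equation}
Let $\eta$ be a radial cutoff equal to one on $B_{4r_1/3}$ and supported in $B_{5r_1/3}$. Then $\eta w$ satisfies \eqref{eq} with the same $\kappa$, and with $f$ replaced by $\eta f+2\nabla\eta\cdot\nabla w+w\Delta\eta$. Lemma~\ref{virial} and Caccioppoli's inequality in $U$ give
\[
X\le\tau^C\big(\|w\|_U+e^{2T_2}F\big).
\]
By \eqref{ann} we obtain $X\le\tau^{5m}F$. Since $m\log\tau\ll\tau^\theta$, this and \eqref{wX} prove \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
Choose $x_0$ as in \eqref{x0}, and let $\rho=1/(4\sqrt n)$. Let $\hat x$ be obtained by rounding those coordinates of $x_0$ which are within $\rho$ of an integer. On $B(x_0,\rho)\subset B(\hat x,1)$ the coefficient agrees with one which is conical about $\hat x$. By Theorem~\ref{local}, condition (a) of Lemma~\ref{patch} holds with $E=\tau^\theta$. On the annulus in (b) we have $\Phi-\Phi_0\ge C_0\tau^\theta\rho^2/8$. Thus (b) holds if $C_0=16/\rho^2$ and $\tau$ is large.
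\end{proof}

\section{Stability estimate}

Let $n\ge2$ and $D=(0,1)^n$, and let $\Omega\supset D$ be a bounded Lipschitz domain. The case $\Omega=D$ is allowed. For an integer $R\ge1$ we divide $D$ into $N=R^n$ equal cubes. We denote by $\mathcal G_N$ the set of conductivities $\gamma$ which are constant on each of these cubes, equal one outside $D$, and satisfy $\lambda_0\le\gamma\le\lambda_0^{-1}$. All functions in this section are real.

The Dirichlet-to-Neumann map is the symmetric operator determined by
\[
\langle\Lambda_\gamma f,f\rangle=\int_\Omega\gamma|\nabla u|^2,\qquad\dv(\gamma\nabla u)=0\ \mbox{ in }\Omega,\quad u=f\ \mbox{ on }\partial\Omega.
\]
Let $\Gamma\subset\partial\Omega$ be nonempty and relatively open. We write $H^{1/2}_\Gamma$ for the closure in $H^{1/2}(\partial\Omega)$ of the functions supported in $\Gamma$, and $H^{-1/2}(\Gamma)$ for its dual. We set
\[
\|\Lambda_{\gamma_1}-\Lambda_{\gamma_2}\|=\sup\big\{|\langle(\Lambda_{\gamma_1}-\Lambda_{\gamma_2})f,f\rangle|:\ f\in H^{1/2}_\Gamma,\ \|f\|_{H^{1/2}}=1\big\}.
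\]
Let $C_N$ be the smallest constant for which \eqref{lip} holds for all $\gamma_1,\gamma_2\in\mathcal G_N$. From now on, constants may also depend on $\Omega$ and $\Gamma$, but not on $N$.

The link between the measurements and the conductivities is the following form of the energy inequalities.

\begin{lemma}[\cite{kss}; see also \cite{ars}]\label{energy}
Let $u\in H^1(\Omega)$ solve $\dv(\gamma_2\nabla u)=0$, and let $f$ be its trace. Then
\[
\int_\Omega(\gamma_2-\gamma_1)|\nabla u|^2\le\langle(\Lambda_{\gamma_2}-\Lambda_{\gamma_1})f,f\rangle\le\int_\Omega\frac{\gamma_2}{\gamma_1}(\gamma_2-\gamma_1)|\nabla u|^2.
\]
\end{lemma}

In contrast with the size estimates of \cite{flvw}, here $\gamma_2-\gamma_1$ may change sign. We use the Carleman estimate to find a solution for which a single voxel dominates the first integral.

\begin{pr}\label{peak}
Let $b>n-1$, and let $R$ be large in terms of $b,n,\lambda_0,\Omega$. Let $\gamma_1,\gamma_2\in\mathcal G_N$. After exchanging the two conductivities if necessary, there is a solution of $\dv(\gamma_2\nabla u)=0$ in $\Omega$ such that
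\begin{equation}\label{pk}
\|u\|_{H^1(\Omega)}\le1,\qquad\int_\Omega(\gamma_2-\gamma_1)|\nabla u|^2\ge e^{-CR^{b+2}}\|\gamma_1-\gamma_2\|_{L^\infty}.
\end{equation}
\end{pr}

\begin{proof}
We may assume $\gamma_1\ne\gamma_2$. We dilate by $R$, so that the voxels become the cubes $Q_q=q+(-1,0)^n$ with $q\in\{1,\dots,R\}^n$. The dilated domain lies in $B_{r-1}$, where $r=CR$. Let $\delta_q$ be the value of $\gamma_2-\gamma_1$ on $Q_q$. Fix $\theta$ with $1-1/n<\theta<b/(b+1)$, and put
\[
s=R^b,\qquad\tau=(2r+2)s,\qquad E=\tau^\theta.
\]
Then $E/s\to0$ as $R\to\infty$.

Choose $p\in\{1,\dots,R\}^n$ which maximizes $|\delta_p|e^{2s|p|^2}$. Exchanging the conductivities if necessary, we have $\delta_p>0$. Let $a$ be the dilated $\gamma_2$, extended by one to $\R^n$. Define $\alpha=2sp$ and
\[
\Phi(x)=\alpha\cdot(x-p)+\frac s2|x-p|^2=s|x|^2-s|p|^2-\frac s2|x-p|^2.
\]
Then $\nabla\Phi=s(x+p)$ and $D^2\Phi=sI$, so Theorem~\ref{global} applies. On $[0,R]^n$ all first derivatives of $\Phi$ are at least $s$. Hence $\Phi\le\Phi(q)$ on $Q_q$, and the choice of $p$ gives
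\begin{equation}\label{others}
|\delta_q|e^{2\Phi}\le\delta_pe^{-s}\quad\mbox{on }Q_q,\qquad q\ne p.
\end{equation}

\emph{A local solution.} In $B(p,1)$ the coefficient is conical about $p$. For $w\in H^1_0(B(p,1))$ and $\kappa\in\R$, consider the functional
\[
e^{\alpha\cdot(x-p)}\big(Pw-\kappa a\psi_\tau(\cdot-p)\big)\longmapsto-\kappa.
\]
By \eqref{c2} it is well defined on a subspace of $H^{-1}(\R^n)$ and has norm at most $e^E$. By the Hahn--Banach theorem it is represented by a function $V$ with $\|V\|_1\le e^E$. Then $u_0=e^{\alpha\cdot(x-p)}V$ solves $Pu_0=0$ in $B(p,1)$, and $\int a\psi_\tau(\cdot-p)u_0=1$. The mean value property noted after \eqref{exp} gives $u_0(p)=1$.

\emph{A global solution.} Take $\eta\in C_0^\infty(B(p,1))$ equal to one on $B(p,1/2)$, and put $g=P(\eta u_0)$. On the support of $\nabla\eta$ we have $\Phi\ge\alpha\cdot(x-p)+s/8$. Thus \eqref{comm} gives
\[
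\|e^{-\Phi}g\|_{-1}\le e^{CE-s/8}.
\]
For $w\in H_0^1(B_r)$, consider the functional $e^\Phi Pw\mapsto\langle g,w\rangle$. By \eqref{c3} its norm is at most $e^{CE-s/8}$. As before, we obtain $v$ with $Pv=g$ in $B_r$ and $\|e^{-\Phi}v\|_1\le e^{CE-s/8}$. In $B(p,1/\tau)$ the function $v$ is a solution and $|\Phi|\le1$. Local boundedness therefore gives $|v(p)|\le1/2$. Hence $u=\eta u_0-v$ solves $Pu=0$ in $B_r$, and
\begin{equation}\label{ub}
u(p)\ge\tfrac12,\qquad\int_{B_r}e^{-2\Phi}\big(u^2+|\nabla u|^2\big)\le e^{CE}.
\end{equation}

\emph{The energy in $Q_p$.} By \eqref{ub} and the H\"older estimate in $B(p,1/\tau)$, we have $u\ge1/4$ in $B(p,e^{-CE})$. Since $p$ is a vertex of $Q_p$, it follows that $\int_{Q_p}u^2\ge e^{-CE}$. On the subcube $Q'=p+(-1,-1/2)^n$ we have $\Phi\le-s/2$, so $\int_{Q'}u^2\le e^{CE-s}$. The Poincar\'e inequality
\[
\int_{Q_p}u^2\le C\int_{Q_p}|\nabla u|^2+C\int_{Q'}u^2
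\]
now gives $\int_{Q_p}|\nabla u|^2\ge e^{-CE}$. Combining this with \eqref{others} and \eqref{ub}, we get
\[
\sum_q\delta_q\int_{Q_q}|\nabla u|^2\ge\delta_p\big(e^{-CE}-e^{CE-s}\big)\ge\delta_pe^{-s}.
\]
Finally, $\max_q|\delta_q|\le\delta_pe^{2nsR^2}$, and $\|u\|_{H^1(B_r)}\le e^{CsR^2}$ by \eqref{ub}. Undoing the dilation and normalizing $u$, we obtain \eqref{pk}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{stab}
Suppose that either
\begin{description}
\item[(i)] $\Gamma=\partial\Omega$, or
\item[(ii)] $\overline D\subset\Omega$, and $\Gamma$ is any nonempty relatively open subset of $\partial\Omega$.
\end{description}
Then, for every $\varepsilon>0$ and every $N=R^n$,
\[
c\exp\big(cN^{1/n}\big)\le C_N\le\exp\big(CN^{1+1/n+\varepsilon}\big).
\]
Here $c>0$ depends only on $n,\Omega$, and $C$ depends only on $n,\lambda_0,\Omega,\Gamma,\varepsilon$.
\end{theorem}

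\begin{proof}
We begin with the upper bound. Subdividing each voxel a fixed number of times enlarges $\mathcal G_N$, so we may assume that $R$ is large. Take $b=n-1+n\varepsilon$, so that $R^{b+2}=N^{1+1/n+\varepsilon}$. Let $u$ be given by Proposition~\ref{peak}. In case (i) the bound follows from \eqref{pk}, Lemma~\ref{energy} and the trace inequality.

In case (ii) we approximate $u$ on $D$ by a solution with data in $H^{1/2}_\Gamma$. We follow the duality argument of R\"uland and Salo \cite{rs}, and include it to show that its constants do not depend on $N$. For $F\in L^2(D)^n$, let $v_F\in H^1_0(\Omega)$ solve $\dv(\gamma_2\nabla v_F-F)=0$, where $F$ is extended by zero. Then $\|v_F\|_{H^1}\le C\|F\|_{L^2}$, and $v_F$ is harmonic in the connected set $\Omega\setminus\overline D$. If $u_f$ is the $\gamma_2$-solution with trace $f$, then
\begin{equation}\label{dual}
\int_DF\cdot\nabla u_f=-\langle\partial_\nu v_F,f\rangle.
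\end{equation}
Fix $\eta\in C_0^\infty(\Omega)$ equal to one near $\overline D$. Testing the two equations with $\eta u$ and $\eta v_F$, we find
\[
\int_DF\cdot\nabla u=\int_\Omega(u\nabla v_F-v_F\nabla u)\cdot\nabla\eta.
\]
We apply \eqref{cauchy} in $\Omega\setminus\overline D$, followed by Young's inequality. For $0<t<1$ this gives
\[
\Big|\int_DF\cdot\nabla u\Big|\le t\|F\|_{L^2}+Ct^{-C}\|\partial_\nu v_F\|_{H^{-1/2}(\Gamma)}.
\]
Extend the functional $(F,\partial_\nu v_F)\mapsto\int_DF\cdot\nabla u$ to $L^2(D)^n\times H^{-1/2}(\Gamma)$ with the same bound. In view of \eqref{dual}, we obtain $f\in H^{1/2}_\Gamma$ such that
\[
\|f\|_{H^{1/2}}\le Ct^{-C},\qquad\|\nabla u-\nabla u_f\|_{L^2(D)}\le t.
\]
Choose $t$ so that $6t$ equals the exponential factor in \eqref{pk}. Then
\[
\int_\Omega(\gamma_2-\gamma_1)|\nabla u_f|^2\ge3t\|\gamma_1-\gamma_2\|_{L^\infty},
\]
and Lemma~\ref{energy} gives $C_N\le Ct^{-C}$. This is the required bound.

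For the lower bound we linearize at $\gamma=1$. Lemma~\ref{energy} shows that $C_N\ge c$, so we may again assume that $R$ is large. Let $M=\lfloor c_0R\rfloor$ with $c_0$ small. Take $M+1$ consecutive voxels in the direction $x_1$, all contained in $[1/4,3/4]^n$. Let $\delta$ take the values $(-1)^j\binom Mj$, $0\le j\le M$, on these voxels and vanish elsewhere. Integration against $\delta$ produces a finite difference of order $M$ and step $1/R$. If $u$ is harmonic in $\Omega$ and $\|u\|_{H^1}\le1$, the Cauchy estimates for harmonic functions give
\[
\Big|\int\delta|\nabla u|^2\Big|\le R^{-M}\sup_{[1/4,3/4]^n}\big|\partial_1^M|\nabla u|^2\big|\le C\Big(\frac{CM}R\Big)^M\le Ce^{-M},
\]
provided $c_0$ is small enough. By Lemma~\ref{energy},
\[
\|\Lambda_{1+t\delta}-\Lambda_1\|\le Cte^{-M}+O(t^2)\quad\mbox{as }t\to0^+.
\]
Since $\|\delta\|_{L^\infty}\ge1$, we conclude that $C_N\ge ce^M$.
\end{proof}

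\begin{remark}
Finitely many measurements are known to suffice for \eqref{lip}; see \cite{ha}. Theorem~\ref{stab} gives an explicit family of polynomial size. Let $\Omega$ be a ball containing $\overline D$, let $\Gamma=\partial\Omega$, and let $\pi_K$ be the projection on spherical harmonics of degree at most $K$. If $\pi_Kf=0$, the gradient of the harmonic extension of $f$ has norm at most $Ce^{-cK}\|f\|_{H^{1/2}}$ in $L^2(D)$. By the energy estimate, the same holds for the $\gamma$-solution with trace $f$, for every $\gamma\in\mathcal G_N$. The identity
\[
\langle(\Lambda_{\gamma_1}-\Lambda_{\gamma_2})f_1,f_2\rangle=\int_D(\gamma_1-\gamma_2)\nabla u_1\cdot\nabla u_2,
\]
where $u_i$ is the $\gamma_i$-solution with trace $f_i$, then gives
\[
\|\Lambda_{\gamma_1}-\Lambda_{\gamma_2}\|\le\|\pi_K(\Lambda_{\gamma_1}-\Lambda_{\gamma_2})\pi_K\|+Ce^{-cK}\|\gamma_1-\gamma_2\|_{L^\infty}.
\]
For $K=CN^{1+1/n+\varepsilon}$ the last term is absorbed in \eqref{lip}. Taking $\varepsilon$ small, we see that the first $O(K^{n-1})=O(N^n)$ spherical harmonics determine every $\gamma\in\mathcal G_N$, with Lipschitz constant $2C_N$.
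\end{remark}

\end{document}
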